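\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\def\bR{\mathbb{R}}
\def\cH{\mathcal{H}}
\def\cC{\mathcal{C}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cR{\mathcal{R}}
\def\oM{\overline{\mathcal{M}}}
\def\fm{\mathfrak{m}}
\def\ba{\mathbf{a}}
\def\bb{\mathbf{b}}
\def\bA{\mathbf{A}}
\def\bB{\mathbf{B}}
\def\bT{\mathbf{T}}
\def\eps{\varepsilon}
\def\wl{\prec_{w\log}}

\begin{document}

\centerline{\Large Connections of several $\tau$-measurable operators}
\medskip
\centerline{\Large and the Ando--Hiai log-majorization}
\bigskip
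\centerline{Claude. Autonomous unpublished manuscript}
\bigskip

\begin{abstract}
Hiai and Kosaki extended Kubo--Ando connections to pairs of positive
$\tau$-measurable operators in two ways, and proved that the two extensions agree.
We construct both extensions for connections of any number of variables, and obtain
the following for the Karcher mean $G_w$ over a semi-finite von Neumann algebra.
(i)~The two extensions agree whenever $\log^+a_i\in L^1+\cM$ for all $i$.
(ii)~Under the same assumption the determinant function
$\Lambda_t(G_w(a_1^r,\dots,a_n^r)^{1/r})$ is non-increasing in $r>0$. For $n=2$ this
proves a conjecture of Hiai and Kosaki, under a weaker hypothesis than theirs. Norm
inequalities in Haagerup's $L^p$-spaces follow.
(iii)~The Karcher equation has exactly one solution if $\log a_i\in L^1+\cM$ for all $i$.
For every $n\ge3$, both (i) and (iii) become false when $L^1$ is replaced by weak $L^1$.
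The positive results come from a contraction inequality for relative $s$-numbers,
which takes the place of anti-symmetric tensor powers.

\medskip\noindent
{\it Key words and phrases:}
Ando--Hiai inequality, connection, Fuglede--Kadison determinant, generalized $s$-number,
Haagerup $L^p$-space, Karcher equation, Karcher mean, log-majorization, positive form,
$\tau$-measurable operator, von Neumann algebra
\end{abstract}

{\baselineskip11pt
\tableofcontents
}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{S-1}

The connections of Kubo and Ando \cite{KA} are binary operations on bounded positive
operators. Hiai and Kosaki \cite{HK} carried them over to the positive $\tau$-measurable
operators affiliated with a semi-finite von Neumann algebra $\cM$. One of their
definitions treats the operators as positive forms. The other makes them bounded by a
congruence, in the spirit of Pusz and Woronowicz \cite{PW}. Their central theorem
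\cite[Theorem 3.23]{HK} is that the two definitions give the same operator, and
the resulting operation retains the properties known in the bounded case. Two-variable
means have since been developed for completely positive maps \cite{Ok} and for
anti-dual pairs \cite{TG}, among other settings.

For the weighted geometric mean $\#_\alpha$, one basic property was left as a conjecture
\cite[Problem 3.43]{HK}. Let $\mu_s$ be the generalized $s$-number and
$\Lambda_t(a)=\exp\int_0^t\log\mu_s(a)\,ds$. The conjecture asserts that
\begin{equation}\label{F-1.1}
r\in(0,\infty)\ \longmapsto\ \Lambda_t\bigl((a^r\#_\alpha b^r)^{1/r}\bigr)
\quad\mbox{is non-increasing}
\end{equation}
whenever some positive powers of $\mu_s(a)$ and $\mu_s(b)$ are integrable near $s=0$.
For matrices this is the log-majorization of Ando and Hiai \cite{AH}; see \cite{Hi1}
for Hilbert space operators. The matrix result extends to the Karcher mean, the
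geometric mean of several variables (see \cite{Ya}, \cite{HL1} and
\cite[Theorem 5.1]{Hi2}), and its operator norm version holds for bounded invertible
operators \cite[Corollary 3.4]{HSW}. In these works the passage from the operator norm to
log-majorization uses anti-symmetric tensor powers, which are not available for algebras
of type II. To our knowledge \eqref{F-1.1} has remained open.

In this article we develop the theory for $n$ variables, prove \eqref{F-1.1} in that
generality, and determine the integrability exponent at which the theorem on the two
definitions breaks down. Call $a\ge0$ \emph{log-integrable} if
$\int_0^1\log^+\mu_s(a)\,ds<\infty$. This is the natural domain of $\Lambda_t$
(see \cite{DDSZ}). It includes the operators allowed in \eqref{F-1.1} and all positive
elements of Haagerup's $L^p$-spaces.

The sections are organized as follows. In \S\ref{S-2} every $n$-variable connection is
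extended to $\tau$-measurable operators and to Haagerup's $L^p$-spaces, with
monotonicity, concavity, decreasing convergence, and the transformer inequality and
equality (Theorem \ref{T-2.4}). The integral representation by parallel sums used in
\cite{HK} is particular to two variables, so we argue from the axioms alone.

In \S\ref{S-3} we attach to positive $\tau$-measurable $a,b$ a relative determinant
function $\Lambda_t(b|a)$, equal to $\Lambda_t(a^{-1/2}ba^{-1/2})$ when $a$ is
invertible. The Karcher mean with weights $w=(w_i)$ is shown to satisfy
\begin{equation}\label{F-1.2}
\Lambda_t\bigl(G_w(b_1,\dots,b_n)\,\big|\,G_w(a_1,\dots,a_n)\bigr)
\le\prod_{i=1}^n\Lambda_t(b_i|a_i)^{w_i}
\end{equation}
(Theorem \ref{T-3.7}). The models for \eqref{F-1.2} are the contraction property of
barycenters in spaces of non-positive curvature \cite{St} and that of the Karcher mean
for the Thompson metric \cite{LL}. For a finite trace, the non-positive curvature of the
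positive cone in the $L^2$- and $L^p$-metrics is studied in \cite{AL,CL,BHL}, and
the CAT(0) barycenters, which are Karcher means for bounded invertible inputs, are used
in \cite{GHXZ}. Inequality \eqref{F-1.2} requires neither a finite trace nor
invertibility.

In \S\ref{S-4} we deduce that $\Lambda_t(G_w(a_1^r,\dots,a_n^r)^{1/r})$ is non-increasing
in $r$ for all log-integrable $a_i$, and that the variables may even be raised to
different powers (Theorem \ref{T-4.1}). This contains \eqref{F-1.1} and strengthens
\cite[Theorems 3.41 and 4.6]{HK}. Besides \eqref{F-1.2}, the proof uses the
fixed point equation $y=G_w(y\#_pa_1,\dots,y\#_pa_n)$, which comes from \cite{LP,LL}
and is studied further in \cite{HL2}.

Finally, \S\ref{S-5} compares the two definitions. For the Karcher mean they agree on
log-integrable operators (Theorem \ref{T-5.1}), and the Karcher equation has a unique
solution when $\log a_i\in L^1+\cM$ (Theorem \ref{T-5.4}). No integrability is needed for
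$n=2$ by \cite{HK}. In contrast, for each $n\ge3$ and each weight vector, every II$_1$
factor contains a counterexample to both statements with $\log a_i$ in weak $L^1$
(Theorem \ref{T-5.5}). The facts we quote about the Karcher mean of bounded invertible
operators are stated in Appendix \ref{S-A}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Connections of several variables}\label{S-2}

Bounded operators and positive forms are treated in \S\ref{S-2.1}, $\tau$-measurable
operators in \S\ref{S-2.2}, and the Karcher mean in \S\ref{S-2.3}. The Hilbert space
$\cH$ is infinite-dimensional, and $s(\cdot)$ denotes the support projection. Boldface
letters are $n$-tuples, such as $\bA=(A_1,\dots,A_n)$. Operations and order relations for
tuples are meant entrywise.

\subsection{Bounded operators and positive forms}\label{S-2.1}

\begin{definition}\label{D-2.1}\rm
An \emph{$n$-variable connection} is a map $\fm:B(\cH)_+^n\to B(\cH)_+$ such that
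\begin{itemize}
\item[(I)] $\bA\le\bB$ implies $\fm(\bA)\le\fm(\bB)$;
\item[(II)] $C^*\fm(\bA)C\le\fm(C^*\bA C)$ for all $C\in B(\cH)$;
\item[(III)] $\bA_k\searrow\bA$ strongly implies $\fm(\bA_k)\searrow\fm(\bA)$ strongly.
\end{itemize}
\end{definition}

For $n=2$ these are the Kubo--Ando connections. Similar axioms for invertible operators
appear in \cite{HSW}. Equality holds in (II) when $C$ has a bounded inverse. So $\fm$ is
positively homogeneous and commutes with unitary conjugations. Hence $\fm(\bA)$ belongs
to the von Neumann algebra generated by the $A_i$, and $\fm(1,\dots,1)$ is a scalar
$\gamma$. Comparing each $A_i$ with $\eps+\sum_jA_j$ we get
\begin{equation}\label{F-2.1}
\fm(\bA)\le\gamma(A_1+\dots+A_n).
\end{equation}

For $n=2$, part (1) of the next lemma is in \cite{KA}, and part (2) is a result of Fujii
quoted in \cite[Lemma 3.17]{HK}.

\begin{lemma}\label{L-2.2}
Let $\bA,\bB\in B(\cH)_+^n$ and $C\in B(\cH)$.
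\begin{itemize}
\item[\rm(1)] $\fm(\bA+\bB)\ge\fm(\bA)+\fm(\bB)$.
\item[\rm(2)] If $s(A_i)\le s(CC^*)$ for all $i$, then $C^*\fm(\bA)C=\fm(C^*\bA C)$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Take isometries $V_1,V_2$ with $V_1V_1^*+V_2V_2^*=1$ and put
$\bT:=V_1\bA V_1^*+V_2\bB V_2^*$. The operator $\fm(\bT)$ commutes with $V_1V_1^*$, and
by (I) and (II) it majorizes both $V_1\fm(\bA)V_1^*$ and $V_2\fm(\bB)V_2^*$. Applying (II)
with $V_1+V_2$ gives
$$
\fm(\bA+\bB)\ge V_1^*\fm(\bT)V_1+V_2^*\fm(\bT)V_2\ge\fm(\bA)+\fm(\bB).
$$

(2) Put $P:=s(CC^*)$, $Q:=s(C^*C)$ and $R_k:=C^*(CC^*+1/k)^{-1}$. Then
$D_k:=CR_k\nearrow P$ and $E_k:=R_kC\nearrow Q$. Let $\eta>0$. Since $PA_iP=A_i$,
$$
D_kA_iD_k\le B_{k,i}:=(1+\eta)A_i+(1+\eta^{-1})\|A_i\|(P-D_k)^2,
$$
and $\bB_k\searrow(1+\eta)\bA$. By (II) and (I) we have
$R_k^*\fm(C^*\bA C)R_k\le\fm(\bB_k)$, so that
$$
E_k\fm(C^*\bA C)E_k\le C^*\fm(\bB_k)C.
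$$
The support of $\fm(C^*\bA C)$ lies under $Q$ by \eqref{F-2.1}. Letting $k\to\infty$ and
using (III), we obtain $\fm(C^*\bA C)\le(1+\eta)C^*\fm(\bA)C$. Now let $\eta\searrow0$
and combine with (II).
\end{proof}

As in \cite[\S2.1]{HK}, positive forms are identified with elements of the extended
positive part of $B(\cH)$, and $\phi:\psi=(\phi^{-1}+\psi^{-1})^{-1}$ is the parallel
sum. For a number $k>0$ the operator $\phi:k$ is bounded, and it increases point-wise to
$\phi$ as $k\to\infty$.

\begin{definition}[First definition]\label{D-2.3}\rm
For positive forms $\phi_1,\dots,\phi_n$ put
$$
\fm^\flat(\phi_1,\dots,\phi_n):=\sup_{k>0}\fm(\phi_1:k,\dots,\phi_n:k),
$$
the supremum being taken point-wise.
\end{definition}

Since $(1+\|A\|/k)^{-1}A\le A:k\le A$, we have $\fm^\flat=\fm$ on bounded operators. Thus
$\fm^\flat$ is the smallest monotone extension of $\fm$ to positive forms. For a
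Kubo--Ando connection $\sigma$, \cite[Definition 2.5]{HK} reads
$$
\phi\sigma\psi=\alpha\phi+\beta\psi
+\int_{(0,\infty)}\frac{1+t}{t}\,\bigl((t\phi):\psi\bigr)\,d\mu(t),
$$
where $\alpha,\beta,\mu$ represent $\sigma$. This is the case $n=2$ of Definition
\ref{D-2.3}, by the monotone convergence theorem and the identity
$(t(\phi:k)):(\psi:k)=((t\phi):\psi):\frac{tk}{1+t}$.

\subsection{$\tau$-measurable operators}\label{S-2.2}

From now on $\cM\subseteq B(\cH)$ is a von Neumann algebra with a faithful semi-finite
normal trace $\tau$, and $\oM$ is the $*$-algebra of $\tau$-measurable operators (see
\cite{FK,Te}). We write $\oM_{++}$ for the positive elements invertible in $\oM$, and
$\cM_{++}$ for those invertible in $\cM$.

The order of $\oM_+$ is the form order, and $\oM_+$ is hereditary among the positive
self-adjoint operators affiliated with $\cM$ \cite[Lemmas 3.1 and 3.2]{HK}. Hence a
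decreasing sequence in $\oM_+$ has an infimum, namely its strong resolvent limit, and we
write $a_k\searrow a$. Likewise $a_k\nearrow a$ is used for an increasing sequence with
supremum $a\in\oM_+$. For sequences bounded in norm these mean strong convergence. Being
defined by the order, they are preserved by $a\mapsto c^*ac$ when $c$ is invertible in
$\oM$, and they are interchanged by inversion when the terms and the limit lie in
$\oM_{++}$. If $a_k\searrow a$ and $a_1$ is $\tau$-compact, that is,
$\lim_{s\to\infty}\mu_s(a_1)=0$, then $a_k\to a$ in measure \cite[Theorem 3.8]{HK}.

\begin{theorem}[Second definition]\label{T-2.4}
An $n$-variable connection $\fm$, restricted to $\cM_+^n$, has a unique extension
$\fm:\oM_+^n\to\oM_+$ such that $\fm(c^*\ba c)=c^*\fm(\ba)c$ for all invertible
$c\in\oM$. The extension has the following properties.
\begin{itemize}
\item[\rm(1)] It is monotone, it satisfies \eqref{F-2.1}, and
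$\fm(\ba+\bb)\ge\fm(\ba)+\fm(\bb)$.
\item[\rm(2)] If $\ba_k\searrow\ba$, then $\fm(\ba_k)\searrow\fm(\ba)$. The convergence
holds in measure if the entries of $\ba_1$ are $\tau$-compact.
\item[\rm(3)] $c^*\fm(\ba)c\le\fm(c^*\ba c)$ for every $c\in\oM$, with equality if
$s(a_i)\le s(cc^*)$ for all $i$.
\end{itemize}
\end{theorem}

\begin{proof}
Say that an invertible $g\in\oM$ \emph{bounds} $\ba$ if $g^*\ba g\in\cM_+^n$. For example,
$(1+\sum_ia_i)^{-1/2}$ does. We are forced to define
\begin{equation}\label{F-2.2}
\fm(\ba):=(g^*)^{-1}\fm(g^*\ba g)g^{-1}.
\end{equation}
Suppose that $g_1$ and $g_2$ both bound $\ba$. Put $x:=g_2^{-1}g_1$, $d_1:=(1+|x|)^{-1}$
and $d_2:=xd_1$. Then $g:=g_1d_1=g_2d_2$. The $d_j$ are bounded and invertible in $\oM$,
so $s(d_jd_j^*)=1$. Lemma \ref{L-2.2},(2) gives
$\fm(g^*\ba g)=d_j^*\fm(g_j^*\ba g_j)d_j$ for $j=1,2$. Hence $g_1$, $g$ and $g_2$ yield
the same value in \eqref{F-2.2}. The required invariance follows because $c^{-1}g$ bounds
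$c^*\ba c$.

For (1) and (2), choose one $g$ bounding all the tuples involved and apply the bounded
case. Convergence in measure follows from \eqref{F-2.1} and \cite[Theorem 3.8]{HK}.

For (3), put $g:=(1+\sum_ia_i)^{-1/2}$, $\bA:=g\ba g$, $d:=(1+|g^{-1}c|)^{-1}$ and
$C:=g^{-1}cd\in\cM$. Then
$$
d\,\fm(c^*\ba c)\,d=\fm(C^*\bA C)\ge C^*\fm(\bA)C=d\,c^*\fm(\ba)c\,d.
$$
If $s(a_i)\le P:=s(cc^*)$ for all $i$, then $g$ commutes with $P$. Hence
$s(A_i)\le P=s(CC^*)$, and equality holds by Lemma \ref{L-2.2},(2).
\end{proof}

For $n=2$, \eqref{F-2.2} is \cite[Definition 3.16]{HK} with $h=1+a_1+a_2$. By
monotonicity,
\begin{equation}\label{F-2.3}
\fm(\ba:k)\nearrow\fm^\flat(\ba)\le\fm(\ba),\qquad\ba\in\oM_+^n,
\end{equation}
and \cite[Theorem 3.23]{HK} says that $\fm^\flat=\fm$ on $\oM_+^n$ when $n=2$.

Let $\cN$ be an arbitrary von Neumann algebra and $\cR$ its crossed product by a modular
group, with the canonical trace and the dual action $\theta$. Haagerup's space
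$L^p(\cN)$, $0<p\le\infty$, consists of the $a\in\overline\cR$ with
$\theta_s(a)=e^{-s/p}a$ for all $s\in\bR$ (see \cite{Te}). We apply Theorem \ref{T-2.4}
with $\cM=\cR$.

\begin{corollary}\label{C-2.5}
Every $n$-variable connection maps $L^p(\cN)_+^n$ into $L^p(\cN)_+$. If $p<\infty$ and
$\ba_k\searrow\ba$ in $L^p(\cN)_+^n$, then $\|\fm(\ba_k)-\fm(\ba)\|_p\to0$.
\end{corollary}

\begin{proof}
Each $\theta_s$ is implemented by a unitary, so \eqref{F-2.2} gives
\begin{equation}\label{F-2.4}
\theta_s(\fm(\ba))=\fm(\theta_s(\ba)).
\end{equation}
The first assertion follows by homogeneity. Decreasing sequences in $L^p(\cN)_+$ converge
in $\|\cdot\|_p$ \cite[Proposition 4.2]{HK}, which gives the second.
\end{proof}

\subsection{The Karcher mean}\label{S-2.3}

A \emph{weight vector} $w$ has positive entries with sum $1$. The Karcher mean $G_w$ of
bounded invertible operators is recalled in Appendix \ref{S-A}. For $\bA\in B(\cH)_+^n$
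define $G_w(\bA):=\inf_{\eps>0}G_w(\bA+\eps)$. This map satisfies (I), and it satisfies
(III) by (K1) and an interchange of infima. The next description should be compared with
\cite{FS}.

\begin{lemma}\label{L-2.6}
For $\bA\in B(\cH)_+^n$, the operator $G_w(\bA)$ is the largest $X\in B(\cH)_+$ such that
\begin{equation}\label{F-2.5}
X\le\sum_iw_i\,(X\#_pA_i)\quad\mbox{for all }p\in(0,1).
\end{equation}
Consequently $G_w$ is an $n$-variable connection.
\end{lemma}

\begin{proof}
For invertible $A_i$, the Karcher equation and the inequality
$\lambda^p\ge1+p\log\lambda$ show that $G_w(\bA)$ satisfies \eqref{F-2.5}. The general
case follows by (III) for $G_w$ and $\#_p$. Conversely, let $X$ satisfy \eqref{F-2.5},
and let $F_p$ be the monotone map in (K2) for $\bA+\eps$. Then
$X\le F_p^k(X)\le F_p^k(X+1)$ for all $k$. Letting $k\to\infty$, $p\searrow0$ and
$\eps\searrow0$ in this order gives $X\le G_w(\bA)$. Finally, the transformer inequality
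for $\#_p$ shows that \eqref{F-2.5} passes from $(X,\bA)$ to $(C^*XC,C^*\bA C)$. This
proves (II).
\end{proof}

Thus $G_w$ is defined on $\oM_+^n$. We have $G_{(1-p,p)}(a,b)=a\#_pb$, and
$a\#_pb=a^{1/2}(a^{-1/2}ba^{-1/2})^pa^{1/2}$ for $a\in\oM_{++}$ \cite[(3.22)]{HK}. In
particular $1\#_pb=b^p$. As usual $a\#_1b=b$.

\begin{proposition}\label{P-2.7}
Let $\ba\in\oM_+^n$ and $y:=G_w(\ba)$.
\begin{itemize}
\item[\rm(1)] $y$ is the largest $x\in\oM_+$ such that $x\le\sum_iw_i(x\#_pa_i)$ for all
$p\in(0,1)$.
\item[\rm(2)] $G_w(\lambda_1a_1,\dots,\lambda_na_n)=(\prod_i\lambda_i^{w_i})\,y$ for
$\lambda_i>0$.
\item[\rm(3)] If $v$ is a weight vector, $p_i\in(0,1]$, and $(v_ip_i)_i$ is proportional
to $w$, then $G_v(y\#_{p_1}a_1,\dots,y\#_{p_n}a_n)=y$.
\end{itemize}
\end{proposition}

\begin{proof}
After a congruence we may assume that all the operators concerned are bounded. Then (1) is
Lemma \ref{L-2.6}. By (III) it suffices to prove (2) and (3) for $\ba\in\cM_{++}^n$, where
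both are read off from the Karcher equation. For (3), note that
$\log(y^{-1/2}(y\#_{p_i}a_i)y^{-1/2})=p_i\log(y^{-1/2}a_iy^{-1/2})$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A contraction inequality for the Karcher mean}\label{S-3}

The goal of this section is \eqref{F-1.2}. Relative $s$-numbers are introduced in
\S\ref{S-3.1}. The linearized Karcher equation is solved in \S\ref{S-3.2}, and in
\S\ref{S-3.3} we integrate the result and pass to $\tau$-measurable operators.

\subsection{Relative $s$-numbers}\label{S-3.1}

Let $\cL$ be the set of non-increasing functions $f:(0,\infty)\to[0,\infty)$ with
$\int_0^1\log^+f<\infty$. It is closed under sums, products and positive powers. For
$f\in\cL$ put $\Lambda_t(f):=\exp\int_0^t\log f\in[0,\infty)$. The notation $f\wl g$ means
that $f,g\in\cL$ and $\Lambda_t(f)\le\Lambda_t(g)$ for all $t>0$.

\begin{lemma}\label{L-3.1}
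If $f\wl g_k$ and $g_k\searrow g$ point-wise, then $f\wl g$. If $f_k\wl g$ and
$f_k\nearrow f$ point-wise in $[0,\infty]$, then $f\in\cL$ and $f\wl g$.
\end{lemma}

\begin{proof}
The first assertion follows from the monotone convergence theorem. For the second,
suppose that $f(t)>0$. Then $\log f_k$ is bounded below on $(0,t]$ for large $k$, so the
same theorem gives $\int_0^t\log f\le\int_0^t\log g<\infty$. In particular $f\in\cL$
(which is trivial if $f\equiv0$). If $f(t)=0$, then either $f(t')=0$ for some $t'<t$, so
that $\Lambda_t(f)=0$, or the inequality at $t$ follows by letting $t'\nearrow t$.
\end{proof}

For self-adjoint $x\in\oM$ let $\nu(x):=\tau(s(x_+))\in[0,\infty]$. Then
\begin{equation}\label{F-3.1}
x\le y\ \Longrightarrow\ \nu(x)\le\nu(y),\qquad\quad
\nu(c^*xc)\le\nu(x)\quad(c\in\oM).
\end{equation}
Indeed, let $x\le y$ and $e:=s(x_+)\wedge s(y_+)^\perp$. From
$ex_+e=exe\le eye\le0$ we get $e=0$, so that $s(x_+)\precsim s(y_+)$. For the second
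inequality use $c^*xc\le c^*x_+c$ and
$s(c^*x_+c)\sim s(x_+^{1/2}cc^*x_+^{1/2})\le s(x_+)$.

The following definition imitates the counting of eigenvalues of a matrix pencil by
Sylvester's law of inertia.

\begin{definition}\label{D-3.2}\rm
For $a,b\in\oM_+$ and $s>0$ the \emph{relative $s$-number} is
$$
\mu_s(b|a):=\inf\{\lambda>0;\,\nu(b-\lambda a)\le s\}\in[0,\infty].
$$
We denote this non-increasing function of $s$ by $\mu(b|a)$, and write
$\Lambda_t(b|a):=\Lambda_t(\mu(b|a))$ when it belongs to $\cL$.
\end{definition}

Note that $\mu(b|1)$ is the usual $s$-number function $\mu(b)$, and that $b$ is
log-integrable exactly when $\mu(b)\in\cL$.

\begin{lemma}\label{L-3.3}
Let $a,b\in\oM_+$.
\begin{itemize}
\item[\rm(1)] $\mu(b|a)$ is non-decreasing in $b$ and non-increasing in $a$. Moreover
$\mu(a|a)\le1$, and $\mu(b+\delta a|a)\le\mu(b|a)+\delta$ for $\delta>0$.
\item[\rm(2)] $\mu(c^*bc|c^*ac)\le\mu(b|a)$ for $c\in\oM$, with equality if $c$ is
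invertible. In particular $\mu(b|a)=\mu(a^{-1/2}ba^{-1/2})$ if $a\in\oM_{++}$.
\item[\rm(3)] If $a_k\searrow a$, then $\mu(b|a_k)\nearrow\mu(b|a)$ point-wise.
\item[\rm(4)] If $\mu(b|a)\le1$, then $b\le a$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) and (2) follow from the definition and \eqref{F-3.1}.

(3) By (2) we may assume that $b$ and $a_1$ are bounded. Let
$\lambda>\sup_k\mu_s(b|a_k)$, so that $\nu(b-\lambda a_k)\le s$ for all $k$. Put
$\chi_j(r):=\min\{jr_+,1\}$. Then $\chi_j(b-\lambda a_k)\to\chi_j(b-\lambda a)$ strongly
as $k\to\infty$, and lower semi-continuity of $\tau$ gives
$\tau(\chi_j(b-\lambda a))\le s$. Letting $j\to\infty$ we get $\nu(b-\lambda a)\le s$,
so $\mu_s(b|a)\le\lambda$. The opposite inequality is contained in (1).

(4) For every $\lambda>1$ we have $\nu(b-\lambda a)=0$, that is, $b\le\lambda a$.
\end{proof}

The analogue of (3) in the variable $b$ is false, since the norm is not continuous along
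decreasing sequences. For this reason the approximations below take place in two steps.

\begin{lemma}\label{L-3.4}
Let $a,b,c\in\oM_+$. If $\mu(c|b),\mu(b|a)\in\cL$, then $\mu(c|a)\wl\mu(c|b)\,\mu(b|a)$.
\end{lemma}

\begin{proof}
We may assume that $a,b,c$ are bounded. Put $a':=a+1/k$ and $b':=b+\delta a'$. Recall
that $\mu(xy)\wl\mu(x)\mu(y)$ for $x,y\in\cM$ \cite[Theorem 4.2]{FK}. Hence
\begin{align*}
\mu(c|a')=\mu(c^{1/2}a'^{-1/2})^2
&\wl\mu(c^{1/2}b'^{-1/2})^2\,\mu(b'^{1/2}a'^{-1/2})^2\\
&=\mu(c|b')\,\mu(b'|a')\le\mu(c|b)\,(\mu(b|a)+\delta).
\end{align*}
Let $\delta\searrow0$ and then $k\to\infty$, using Lemmas \ref{L-3.1} and \ref{L-3.3},(3).
\end{proof}

\subsection{The linearized Karcher equation}\label{S-3.2}

Let $\cC$ be the norm-closed convex hull of the inner automorphisms of $\cM$, taken in
the Banach algebra of bounded linear maps on $\cM$. It is closed under composition, and
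its elements are contractions that preserve the self-adjoint part $\cM_{\rm sa}$.

For finite $t$ with $0<t\le\tau(1)$ and for $x\in\cM_{\rm sa}$ put
$$
K_t(x):=\log\Lambda_t(e^x)=\int_0^t\mu_s(x+\lambda)\,ds-\lambda t
\qquad(\lambda\ge\|x\|).
$$
The second equality holds because, for $s<\tau(1)$, both $\log\mu_s(e^x)$ and
$\mu_s(x+\lambda)-\lambda$ equal $\inf\{r\in\bR;\,\nu(x-r)\le s\}$. Since
$\int_0^t\mu_s(\cdot)\,ds$ is a norm \cite[Theorem 4.4]{FK}, the functional $K_t$ is
subadditive and positively homogeneous. It is invariant under inner automorphisms, and
$|K_t(x)|\le t\|x\|$. Therefore $K_t$ is norm continuous and
\begin{equation}\label{F-3.2}
K_t(\Phi(x))\le K_t(x),\qquad\Phi\in\cC,\ x\in\cM_{\rm sa}.
\end{equation}

For $h\in\cM_{\rm sa}$ the map $D_h(x):=hx-xh$ has real spectrum. So we may apply to it
the functions
$$
S(z):=\frac{z/2}{\sinh(z/2)},\qquad T(z):=S(z)\cosh(z/2),
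$$
which are holomorphic in the strip $|\mathrm{Im}\,z|<2\pi$. The Fr\'echet derivative of
$\exp$ at $h$ sends $x$ to
$\int_0^1e^{uh}xe^{(1-u)h}\,du=e^{h/2}(S(D_h)^{-1}x)e^{h/2}$. Hence the derivative of
$\log$ at $e^h$ satisfies
\begin{equation}\label{F-3.3}
d\log_{e^h}(e^{h/2}xe^{h/2})=S(D_h)x,\qquad
d\log_{e^h}\Bigl(\frac{xe^h+e^hx}{2}\Bigr)=T(D_h)x.
\end{equation}

\begin{lemma}\label{L-3.5}
Let $h_1,\dots,h_n\in\cM_{\rm sa}$. Then $S(D_{h_i})\in\cC$. The map
$L:=\sum_iw_iT(D_{h_i})$ is invertible, and $L^{-1}\in\cC$.
\end{lemma}

\begin{proof}
Put $R_m(z):=(1+z^2/(2\pi m)^2)^{-1}$ for $m\ge1$. Since $e^{iuD_h}$ is conjugation by
the unitary $e^{iuh}$,
$$
R_m(D_h)=\pi m\int_{-\infty}^\infty e^{-2\pi m|u|}\,e^{iuD_h}\,du\in\cC.
$$
The classical expansions
$$
S=\prod_{m\ge1}R_m,\qquad T=1+2\sum_{m\ge1}(1-R_m)
$$
converge locally uniformly in the strip, hence in norm after substitution of $D_h$. The
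first one gives $S(D_h)\in\cC$. By the second, $L$ is the norm limit of
$$
L_N:=(1+2N)-2N\Phi_N,\qquad
\Phi_N:=\frac1N\sum_{m=1}^N\sum_{i=1}^nw_iR_m(D_{h_i})\in\cC.
$$
Now
$$
L_N^{-1}=\frac1{1+2N}\sum_{k=0}^\infty\Bigl(\frac{2N}{1+2N}\Bigr)^k\Phi_N^k\in\cC,
$$
because the coefficients are positive with sum $1$. In particular $\|L_N^{-1}\|\le1$.
It follows that $L$ is invertible and $L^{-1}=\lim_NL_N^{-1}\in\cC$.
\end{proof}

\subsection{The contraction theorem}\label{S-3.3}

\begin{lemma}\label{L-3.6}
Inequality \eqref{F-1.2} holds for $\ba,\bb\in\cM_{++}^n$.
\end{lemma}

\begin{proof}
Both sides vanish if $t>\tau(1)$, so let $t\le\tau(1)$. Put
$$
l_i:=\log(a_i^{-1/2}b_ia_i^{-1/2}),\quad a_i(u):=a_i^{1/2}e^{ul_i}a_i^{1/2},\quad
X(u):=G_w(\ba(u))\qquad(u\in\bR).
$$
Fix $u$ and write $X:=X(u)$. By polar decomposition
$X^{-1/2}a_i^{1/2}e^{ul_i/2}=e^{h_i/2}U_i$ with $h_i\in\cM_{\rm sa}$ and unitaries
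$U_i\in\cM$. With $k_i:=U_il_iU_i^*$ we then have
$$
X^{-1/2}a_i(u+r)X^{-1/2}=e^{h_i/2}e^{rk_i}e^{h_i/2},\qquad r\in\bR.
$$
Consider the smooth map $F:\cM_{\rm sa}\times\bR\to\cM_{\rm sa}$ given by
$$
F(V,r):=\sum_iw_i\log\bigl(e^{-V/2}e^{h_i/2}e^{rk_i}e^{h_i/2}e^{-V/2}\bigr).
$$
The Karcher equation says that $F(0,0)=0$. By \eqref{F-3.3} the partial derivatives at
$(0,0)$ are $\partial_VF=-L$, with $L$ as in Lemma \ref{L-3.5}, and
$\partial_rF=\sum_iw_iS(D_{h_i})k_i$. The implicit function theorem provides, for small
$|r|$, a solution of $F(V(r),r)=0$ with
$$
V(r)=r\sum_iw_iL^{-1}S(D_{h_i})k_i+o(r)\quad\mbox{in norm}.
$$
By uniqueness and congruence invariance in (K1), $X^{-1/2}X(u+r)X^{-1/2}=e^{V(r)}$. In
particular $X(\cdot)$ is norm continuous, and so the function
$$
f(u):=\log\Lambda_t(X(u)|X(0))=K_t\bigl(\log(X(0)^{-1/2}X(u)X(0)^{-1/2})\bigr)
$$
is continuous. Lemmas \ref{L-3.4} and \ref{L-3.5} together with \eqref{F-3.2} give
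$$
f(u+r)-f(u)\le K_t(V(r))\le r\sum_iw_iK_t(l_i)+o(r)\qquad(r\searrow0).
$$
Thus the upper right Dini derivative of $f$ is everywhere at most $\sum_iw_iK_t(l_i)$.
Since $f(0)=0$, we get $f(1)\le\sum_iw_iK_t(l_i)$, which is \eqref{F-1.2}.
\end{proof}

\begin{theorem}[Contraction]\label{T-3.7}
Let $\ba,\bb\in\oM_+^n$ satisfy $\mu(b_i|a_i)\in\cL$ for all $i$. Then
$$
\mu\bigl(G_w(\bb)\,\big|\,G_w(\ba)\bigr)\wl\prod_{i=1}^n\mu(b_i|a_i)^{w_i}.
$$
\end{theorem}

\begin{proof}
Both sides are unchanged by an invertible congruence, so we may assume
$\ba,\bb\in\cM_+^n$. Put $\ba':=\ba+1/k$ and $\bb':=\bb+\delta\ba'$. By Lemmas
\ref{L-3.3},(1) and \ref{L-3.6},
$$
\mu(G_w(\bb)|G_w(\ba'))\le\mu(G_w(\bb')|G_w(\ba'))
\wl\prod_i(\mu(b_i|a_i)+\delta)^{w_i}.
$$
The left-most term does not depend on $\delta$. Let $\delta\searrow0$ and then
$k\to\infty$. Since $G_w(\ba+1/k)\searrow G_w(\ba)$, Lemmas \ref{L-3.1} and
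\ref{L-3.3},(3) finish the proof.
\end{proof}

Taking $(1,\dots,1)$ as the reference tuple we obtain a H\"older type inequality, known
for matrices (see \cite{HL3}).

\begin{corollary}\label{C-3.8}
If $a_1,\dots,a_n\in\oM_+$ are log-integrable, then so is $G_w(\ba)$, and
$\Lambda_t(G_w(\ba))\le\prod_i\Lambda_t(a_i)^{w_i}$ for all $t>0$.
\end{corollary}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Ando--Hiai log-majorization}\label{S-4}

We now prove \eqref{F-1.1} for $n$ variables and transfer it to Haagerup's $L^p$-spaces.
The operators need not be invertible or $\tau$-compact. The idea of using different
exponents with adjusted weights comes from the operator norm inequalities in
\cite{FuKa,Ya}.

\begin{theorem}\label{T-4.1}
Let $a_1,\dots,a_n\in\oM_+$ be log-integrable and let $t>0$. Let $v$ be a weight vector
and $p_1,\dots,p_n\in(0,1]$. Put $p:=\sum_iv_ip_i$ and $w_i:=v_ip_i/p$. Then
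\begin{equation}\label{F-4.1}
\Lambda_t\bigl(G_w(a_1,\dots,a_n)\bigr)^p
\le\Lambda_t\bigl(G_v(a_1^{p_1},\dots,a_n^{p_n})\bigr).
\end{equation}
In particular, for every weight vector $w$,
\begin{equation}\label{F-4.2}
\Lambda_t\bigl(G_w(\ba^r)^{1/r}\bigr)\le\Lambda_t\bigl(G_w(\ba^q)^{1/q}\bigr)
\le\prod_i\Lambda_t(a_i)^{w_i},\qquad0<q\le r.
\end{equation}
\end{theorem}

\begin{proof}
Put $y:=G_w(\ba)$ and $x:=G_v(a_1^{p_1},\dots,a_n^{p_n})$. Both are log-integrable by
Corollary \ref{C-3.8}, and we may assume $\Lambda_t(y)>0$. By Proposition
\ref{P-2.7},(3),
$$
y=G_v(y\#_{p_1}a_1,\dots,y\#_{p_n}a_n),\qquad x=G_v(1\#_{p_1}a_1,\dots,1\#_{p_n}a_n).
$$
Apply Theorem \ref{T-3.7} to the two-variable mean $\#_{p_i}$. Since $\mu(a_i|a_i)\le1$,
we get $\mu(y\#_{p_i}a_i\,|\,1\#_{p_i}a_i)\in\cL$ and
$$
\Lambda_t(y\#_{p_i}a_i\,|\,1\#_{p_i}a_i)\le\Lambda_t(y)^{1-p_i}.
$$
(This is trivial if $p_i=1$.) A second application, this time to $G_v$, gives
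$\mu(y|x)\in\cL$ and $\Lambda_t(y|x)\le\Lambda_t(y)^{1-p}$. By Lemma \ref{L-3.4},
$$
\Lambda_t(y)=\Lambda_t(y|1)\le\Lambda_t(y|x)\,\Lambda_t(x|1)
\le\Lambda_t(y)^{1-p}\Lambda_t(x).
$$
Since $0<\Lambda_t(y)<\infty$, \eqref{F-4.1} follows. The first inequality of
\eqref{F-4.2} is \eqref{F-4.1} for $\ba^r$ with all $p_i=q/r$. The second is Corollary
\ref{C-3.8}.
\end{proof}

The case $n=2$ of \eqref{F-4.2} answers \cite[Problem 3.43]{HK} affirmatively. As
anticipated there, it removes the restriction $r\le q$ from the following comparison.

\begin{corollary}\label{C-4.2}
Let $a,b\in\oM_+$ satisfy $\int_0^1(\mu_s(a)^\eps+\mu_s(b)^\eps)\,ds<\infty$ for some
$\eps>0$, and let $0<\alpha<1$. Then
$$
\Lambda_t\bigl((a^r\#_\alpha b^r)^{1/r}\bigr)
\le\Lambda_t\bigl(|a^{q(1-\alpha)}b^{q\alpha}|^{1/q}\bigr)\quad\mbox{for all }r,q,t>0.
$$
\end{corollary}

\begin{proof}
For $r\le q$ this is \cite[Remark 3.42]{HK}. The case $r>q$ reduces to $r=q$ by
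\eqref{F-4.2}.
\end{proof}

\begin{corollary}\label{C-4.3}
Let $\cN$ be any von Neumann algebra and $a_i\in L^{p_i}(\cN)_+$ with $0<p_i\le\infty$.
Put $1/p:=\sum_iw_i/p_i$. Then $G_w(\ba^r)^{1/r}\in L^p(\cN)_+$ for all $r>0$, and
$$
\|G_w(\ba^r)^{1/r}\|_p\le\|G_w(\ba^q)^{1/q}\|_p\le\prod_i\|a_i\|_{p_i}^{w_i},
\qquad0<q\le r.
$$
\end{corollary}

\begin{proof}
By \eqref{F-2.4} and Proposition \ref{P-2.7},(2) we have
$\theta_s(G_w(\ba^r))=e^{-sr/p}G_w(\ba^r)$, which proves the first assertion. Every
$a\in L^p(\cN)_+$ satisfies $\mu_s(a)=s^{-1/p}\|a\|_p$ \cite[(4.3)]{HK}. So $a$ is
log-integrable with $\Lambda_1(a)=e^{1/p}\|a\|_p$, and \eqref{F-4.2} applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Comparison of the two definitions}\label{S-5}

We return to the inequality $G_w^\flat\le G_w$ of \eqref{F-2.3}. In \S\ref{S-5.1} equality
is proved for log-integrable operators and is applied to the Karcher equation. In
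\S\ref{S-5.2} we show that weak $L^1$ logarithms are not enough when $n\ge3$.

\subsection{Log-integrable operators}\label{S-5.1}

\begin{theorem}\label{T-5.1}
If $a_1,\dots,a_n\in\oM_+$ are log-integrable, then $G_w^\flat(\ba)=G_w(\ba)$.
\end{theorem}

\begin{proof}
With $c:=(a_i:k)^{1/2}$ we have $a_i=c(1+a_i/k)c$. Hence Lemma \ref{L-3.3},(2) gives
$\mu(a_i\,|\,a_i:k)\le1+\mu(a_i)/k$. By Theorem \ref{T-3.7},
$$
f:=\mu(G_w(\ba)\,|\,G_w^\flat(\ba))\le\mu(G_w(\ba)\,|\,G_w(\ba:k))
\wl\prod_i(1+\mu(a_i)/k)^{w_i}.
$$
Letting $k\to\infty$ we get $f\wl1$ from Lemma \ref{L-3.1}. Therefore
$f(t)^t\le\Lambda_t(f)\le1$ for all $t$, and Lemma \ref{L-3.3},(4) yields
$G_w(\ba)\le G_w^\flat(\ba)$.
\end{proof}

\begin{remark}\label{R-5.2}\rm
The first definition also applies to weights. Semi-finite normal weights $\varphi$ on
$\cN$ correspond bijectively and additively to the positive self-adjoint operators
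$h_\varphi$ affiliated with $\cR$ such that $\theta_s(h_\varphi)=e^{-s}h_\varphi$
\cite[Chap.~II]{Te}. Suppose that $\varphi_1+\dots+\varphi_n$ is semi-finite. Then
$h:=\fm^\flat(h_{\varphi_1},\dots,h_{\varphi_n})$ is affiliated with $\cR$, and it is
densely defined by \eqref{F-2.1}. Since
$\theta_s(h_\varphi:k)=e^{-s}(h_\varphi:e^sk)$, we have $\theta_s(h)=e^{-s}h$. So $h$
defines a semi-finite normal weight $\fm(\varphi_1,\dots,\varphi_n)$. For $\fm=G_w$ and
$\varphi_i\in\cN_*^+$, Theorem \ref{T-5.1} shows that this is the functional given by
Corollary \ref{C-2.5} with $p=1$.
\end{remark}

For $\ba\in\oM_{++}^n$ and $x\in\oM_{++}$ put
$$
E(\ba;x):=\sum_iw_i\log(x^{-1/2}a_ix^{-1/2})\in\oM,
$$
so that the Karcher equation is $E(\ba;x)=0$. Each $a_i$ majorizes
$z:=(\sum_ja_j^{-1})^{-1}$. Hence $G_w(\ba)\ge z$, and $G_w(\ba)\in\oM_{++}$. We can thus
form the adjoint $G_w^*(\ba):=G_w(\ba^{-1})^{-1}$. Like $G_w$, it commutes with
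invertible congruences. If $\ba\ge\eps$ for some $\eps>0$, then $\ba:k\in\cM_{++}^n$, and
(K1) gives $G_w(\ba:k)^{-1}=G_w(\ba^{-1}+1/k)\searrow G_w(\ba^{-1})$. Therefore
\begin{equation}\label{F-5.1}
G_w^\flat(\ba)=G_w^*(\ba)\quad\mbox{if }\ba\ge\eps>0.
\end{equation}

Part (1) of the next lemma extends a comparison principle of Yamazaki \cite{Ya}.

\begin{lemma}\label{L-5.3}
Let $\ba\in\oM_{++}^n$ and $x\in\oM_{++}$.
\begin{itemize}
\item[\rm(1)] If $E(\ba;x)\ge0$, then $x\le G_w(\ba)$. If $E(\ba;x)\le0$, then
$x\ge G_w^*(\ba)$.
\item[\rm(2)] $E(\ba;G_w(\ba))\ge0\ge E(\ba;G_w^*(\ba))$.
\item[\rm(3)] If $\tau(1)<\infty$, then both inequalities in {\rm(2)} are equalities.
\end{itemize}
\end{lemma}

\begin{proof}
Since $E(\ba^{-1};x^{-1})=-E(\ba;x)$, it suffices to treat $G_w$. Put
$c_i:=x^{-1/2}a_ix^{-1/2}$. The condition in Proposition \ref{P-2.7},(1) is equivalent to
$\sum_iw_i(c_i^p-1)/p\ge0$ for all $p\in(0,1)$. We have $(c_i^p-1)/p\ge\log c_i$. As
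$p\searrow0$ the left side tends to the right side in measure, because the scalar
convergence is uniform on compact subsets of $(0,\infty)$ and $c_i^{\pm1}\in\oM$. So the
condition is equivalent to $E(\ba;x)\ge0$. This proves (1) and (2).

For (3), put $h:=\sum_ia_i$, $\ba_k:=\ba+h/k$ and $x_k:=G_w(\ba_k)\searrow x:=G_w(\ba)$.
Since $h^{-1/2}\ba_kh^{-1/2}\in\cM_{++}^n$, (K1) gives $x_k=G_w^*(\ba_k)$. Hence
$E(\ba_k;x_k)=0$ by (2). All operators are now $\tau$-compact, so the sequences
$x_k-x$, $x^{-1}-x_k^{-1}$, $\ba_k-\ba$ and $\ba^{-1}-\ba_k^{-1}$, which decrease to $0$,
tend to $0$ in measure. Every continuous function on $[0,\infty)$ acts continuously on
$\oM_+$ in the measure topology \cite{Ti}. Apply this to the square root, and then to
$\log^+$ in the formula $\log c=\log^+c-\log^+c^{-1}$. We obtain
$E(\ba_k;x_k)\to E(\ba;x)$, so $E(\ba;x)=0$.
\end{proof}

\begin{theorem}\label{T-5.4}
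Let $\ba\in\oM_{++}^n$ satisfy $\log a_i\in L^1(\cM,\tau)+\cM$ for all $i$. Then
$G_w(\ba^{-1})=G_w(\ba)^{-1}$, and $G_w(\ba)$ is the unique $x\in\oM_{++}$ with
$\sum_iw_i\log(x^{-1/2}a_ix^{-1/2})=0$.
\end{theorem}

\begin{proof}
The assumption means that $a_i$ and $a_i^{-1}$ are log-integrable. Applying \eqref{F-5.1}
and Theorem \ref{T-5.1} to $\ba^{-1}+1/k$ gives
$$
G_w(\ba:k)^{-1}=G_w^\flat(\ba^{-1}+1/k)=G_w(\ba^{-1}+1/k).
$$
As $k\to\infty$ the right side decreases to $G_w(\ba^{-1})$. The left side decreases to
$G_w(\ba)^{-1}$ by Theorem \ref{T-5.1} for $\ba$. So $G_w(\ba)=G_w^*(\ba)$. This operator
is a solution by Lemma \ref{L-5.3},(2), and it is the only one by Lemma \ref{L-5.3},(1).
\end{proof}

\subsection{Failure in weak $L^1$}\label{S-5.2}

For two variables, $G_w^\flat=G_w=G_w^*$ on all of $\oM_{++}^2$ by
\cite[Theorem 3.23 and Proposition 3.26]{HK}. With three variables one can arrange
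$2\times2$ blocks along the edges of a three-colored binary tree whose $m$th level has
trace $2^{-m}$. This allows the following construction.

\begin{theorem}\label{T-5.5}
Let $\cM$ be a factor of type {\rm II}$_1$ with $\tau(1)=1$. Let $n\ge3$ and let $w$ be
any weight vector. There exist $a_1,\dots,a_n\in\oM_+$ and $C>0$ such that
$$
a_i\ge1,\qquad\mu_s(\log a_i)\le C/s\quad(s>0),
$$
and
$$
G_w^\flat(\ba)=G_w(\ba^{-1})^{-1}\ne G_w(\ba).
$$
Both $G_w^\flat(\ba)$ and $G_w(\ba)$ solve the Karcher equation.
\end{theorem}

\begin{proof}
We first construct $\bb\in\oM_{++}^n$ and a non-zero $y\in\oM_+$ such that
\begin{equation}\label{F-5.2}
E(\bb;e^y)\ge0\ge E(\bb;e^{-y}).
\end{equation}

{\it Step 1: the blocks.}
Choose mutually orthogonal projections $p_{m,j}$ ($m\ge1$, $j=1,2,3$) of trace
$2^{-m}/3$. Put $p_m:=\sum_jp_{m,j}$, so that $\sum_mp_m=1$. The projection
$p'_{m,j}:=p_{m+1}-p_{m+1,j}$ has the same trace as $p_{m,j}$. Let $u_{m,j}$ be a partial
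isometry from $p_{m,j}$ onto $p'_{m,j}$, and set
$$
Q_{m,j}:=p'_{m,j}+p_{m,j},\qquad Z_{m,j}:=p'_{m,j}-p_{m,j},\qquad
X_{m,j}:=u_{m,j}+u_{m,j}^*.
$$
The operators $X_{m,j}$ and $Z_{m,j}$ anticommute, and both have square $Q_{m,j}$. For
fixed $j$ the projections $Q_{m,j}$ are mutually orthogonal. Moreover
\begin{equation}\label{F-5.3}
\sum_jQ_{m,j}=2p_{m+1}+p_m,\qquad\sum_jZ_{m,j}=2p_{m+1}-p_m.
\end{equation}
With numbers $c_{m,j}\ge0$ to be chosen below, define
$$
y:=\sum_mm(m-1)p_m,\qquad h_j:=\sum_mc_{m,j}X_{m,j}.
$$
Put $b_j:=e^{h_j}$ for $j\le3$ and $b_j:=1$ for $j>3$. All series in this proof converge in
measure, since the supports of their tails have traces tending to $0$. Note that $Q_{m,j}$
commutes with $y$ and $h_j$, and that $yQ_{m,j}=m^2Q_{m,j}+mZ_{m,j}$.

{\it Step 2: one block.}
Fix $m,j$ and drop these indices. Define $\rho>0$ by $\cosh\rho=\cosh c\,\cosh m$. In
$Q\cM Q$ we have
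\begin{align*}
e^{\mp mZ/2}e^{cX}e^{\mp mZ/2}
&=(\cosh\rho)\,Q\mp(\cosh c\,\sinh m)\,Z+(\sinh c)\,X\\
&=\exp(\mp\kappa Z+\eta X),
\end{align*}
where
$$
\kappa:=\frac{\rho\cosh c\,\sinh m}{\sinh\rho}=\rho\coth\rho\,\tanh m,\qquad
\eta:=\frac{\rho\sinh c}{\sinh\rho}.
$$
The last step uses $\kappa^2+\eta^2=\rho^2$. Put $\eps_m:=1/\sinh m<1$. Then
$0\le\eta\le\eps_m\kappa$. Since $\pm X,\pm Z\le Q$, we obtain
\begin{align}\label{F-5.4}
\pm\log(e^{\mp y/2}b_je^{\mp y/2})\,Q
&=-yQ-(\kappa-m)Z\pm\eta X\nonumber\\
&\ge-yQ-\kappa Z-(m+\eps_m\kappa)Q.
\end{align}
As a function of $c\ge0$, the number $\kappa$ is continuous, equals $m$ at $c=0$, and
satisfies $\kappa\ge c\tanh1$. So it takes every value in $[m,\infty)$.

{\it Step 3: choice of the parameters.}
Put $N_0=\eps_0=0$ and define $N_m$ by
\begin{equation}\label{F-5.5}
(1-\eps_m)N_m=2(1+\eps_{m-1})N_{m-1}+3m^2,\qquad m\ge1.
\end{equation}
Then $N_m\ge m$, so we can choose $c_{m,j}$ with $w_j\kappa_{m,j}=N_m$. For $j\le3$ the
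operator $\pm\log(e^{\mp y/2}b_je^{\mp y/2})$ equals $-y$ on the complement of
$\sum_mQ_{m,j}$. For $j>3$ it equals $-y$ everywhere. Summing \eqref{F-5.4} and using
\eqref{F-5.3} and $w_j\le1$, we get
$$
\pm E(\bb;e^{\pm y})\ge-y+\sum_m
\bigl\{N_m(p_m-2p_{m+1})-(m+\eps_mN_m)(p_m+2p_{m+1})\bigr\}.
$$
The coefficient of $p_m$ on the right is
$$
(1-\eps_m)N_m-2(1+\eps_{m-1})N_{m-1}-(m^2+2m-2),
$$
which is positive by \eqref{F-5.5}. This proves \eqref{F-5.2}. By Lemma \ref{L-5.3},(1),
$$
G_w^*(\bb)\le e^{-y}\le e^y\le G_w(\bb),
$$
and hence $G_w^*(\bb)\ne G_w(\bb)$.

{\it Step 4: growth and normalization.}
Since $\sum_m\eps_m<\infty$, \eqref{F-5.5} gives
$$
2^{-m}N_m\le\prod_{k\ge1}\frac{1+\eps_k}{1-\eps_k}\cdot\sum_{k\ge1}3k^22^{-k}<\infty.
$$
Thus $c_{m,j}=O(2^m)$. As $|h_j|=\sum_mc_{m,j}Q_{m,j}$ and $\tau(Q_{m,j})=2^{1-m}/3$,
we have $\mu_s(h_j)=O(1/s)$. Now put $g:=(\sum_ib_i^{-1})^{1/2}$ and $\ba:=g\bb g$. Then
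$a_i^{-1}\le1$, that is, $a_i\ge1$. The operators $x\in\oM$ with $\mu_s(x)\le e^{C/s}$ for
some $C$ form an algebra \cite[Lemma 2.5]{FK}. It contains $b_i^{\pm1}$ and $g$, hence
also $a_i$. So $\mu_s(\log a_i)=O(1/s)$. By congruence invariance
$G_w^*(\ba)\ne G_w(\ba)$. The remaining assertions are \eqref{F-5.1} and Lemma
\ref{L-5.3},(3).
\end{proof}

In this example $\log a_i\in L^p(\cM,\tau)$ for every $p<1$. So the exponent $1$ in
Theorems \ref{T-5.1} and \ref{T-5.4} cannot be lowered. By the uniqueness in Theorem
\ref{T-2.4}, the example also shows that $G_w^\flat$ is not congruence invariant on
$\oM_+^n$.

Our proof of Theorem \ref{T-5.1} depends on the Karcher equation, and it does not settle
the following question.

\begin{problem}\label{Q-5.6}\rm
For $n\ge3$, which $n$-variable connections satisfy $\fm^\flat(\ba)=\fm(\ba)$ for all
log-integrable $\ba$?
\end{problem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
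\appendix
\section{The Karcher mean of bounded invertible operators}\label{S-A}

Let $B(\cH)_{++}$ be the set of positive operators in $B(\cH)$ with bounded inverses. Let
$w$ be a weight vector and $\bA\in B(\cH)_{++}^n$. We use the following results of Lawson
and Lim \cite{LL}, which extend those of Lim and P\'alfia \cite{LP} for matrices. For the
last statement in (K1) see \cite[Example 2.4]{HSW}.

\begin{itemize}
\item[(K1)] The \emph{Karcher equation}
$$
\sum_{i=1}^nw_i\log(X^{-1/2}A_iX^{-1/2})=0
$$
has a unique solution $X=G_w(\bA)$ in $B(\cH)_{++}$. The map $G_w$ is monotone, and
$G_w(C^*\bA C)=C^*G_w(\bA)C$ for every invertible $C\in B(\cH)$. One has
$G_w(\bA^{-1})=G_w(\bA)^{-1}$ and $G_{(1-p,p)}(A,B)=A\#_pB$. If $\bA_k\searrow\bA$
strongly within $B(\cH)_{++}^n$, then $G_w(\bA_k)\searrow G_w(\bA)$ strongly.

\item[(K2)] For $0<p<1$ the map $F_p(X):=\sum_iw_i(X\#_pA_i)$ is a strict contraction of
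$B(\cH)_{++}$ for the Thompson metric. Hence, for every $X\in B(\cH)_{++}$, the iterates
$F_p^k(X)$ converge in norm to its unique fixed point $P_p(\bA)$, the \emph{power mean}.
As $p\searrow0$, the power means $P_p(\bA)$ decrease strongly to $G_w(\bA)$.
\end{itemize}

\end{document}
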